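# A one-identity proof of Rousseeuw's breakdown bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousseeuw (2005) proved that an affine equivariant location estimator satisfying his boundary condition $(C_h)$ has breakdown value at most $\lfloor (n-h+1)/2\rfloor/n$. We derive the full theorem from one scalar identity, obtained by splitting a column of the data matrix in two. In a separate complement we show that, for $n\ge 6k-2$ points in $\mathbb R^k$, the bound is attained for every $h$, and that without $(C_h)$ the value $\lfloor (n+1)/2\rfloor/n$ is attainable.

## 1. The theorem and previous work

Throughout, $n>k\ge2$. A *sample* is an $n\times k$ matrix $X$ whose rows are the data points $x_1,\dots,x_n\in\mathbb R^k$. It is in *general position* (GP) if no affine hyperplane contains $k+1$ of these points. Equivalently, all $(k+1)\times(k+1)$ minors of $[\mathbf 1,X]$ are nonzero, where $\mathbf 1$ is the column of ones.

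An estimator $T=(T_1,\dots,T_k)$ is *affine equivariant* if $T(gX)=g(T(X))$ for every invertible affine map $g$, applied row by row. Its *finite-sample breakdown value* $\operatorname{fsbv}(T,X)$ is the least $m/n$ such that $T$ is unbounded on the samples differing from $X$ in at most $m$ rows. Invertible affine maps preserve boundedness, so equivariance gives $\operatorname{fsbv}(T,gX)=\operatorname{fsbv}(T,X)$.

For $1\le h\le k$, Rousseeuw [7] introduced the following condition on $T$.

> $(C_h)$ Let $X$ be any GP sample and $u$ a direction such that the numbers $y_i=u'x_i$ satisfy, after renumbering,
> $$y_1=\dots=y_h<y_{h+1}\le\dots\le y_n.$$
> Then $u'T(X)\ge y_h+\alpha$, where $\alpha>0$ depends only on $k$ and $y_1,\dots,y_n$.

**Theorem 1 (Rousseeuw [7]).** *Let $X$ be in general position, let $1\le h\le k$, and let $T$ be affine equivariant and satisfy $(C_h)$. Then*
$$\operatorname{fsbv}(T,X)\le \lfloor (n-h+1)/2\rfloor/n.$$

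**The known proof.** The only full proof I know is the original one. It selects a face of $\operatorname{conv}(X\cup\{T(X)\})$ avoiding $T(X)$ and follows the data and $T(X)$ under a family of shears. Assuming that $T$ does not break down, it places a contaminated estimate in a ball, in a sheared copy of that ball, and in a half-space. It reaches a contradiction because these three sets eventually have empty intersection.

Rousseeuw also remarks that the proof of Davies and Gather's group bound [2, Theorem 3.1] can be retraced with shears. That theorem cannot simply be quoted. It requires $\inf_\theta\|g^j\theta-\theta\|\to\infty$, whereas a shear has fixed points.

**Related bounds.** Every translation equivariant estimator has breakdown value at most $\lfloor (n+1)/2\rfloor/n$ [4, 5]. Several affine equivariant estimators attain $\lfloor (n-k+1)/2\rfloor/n$ at GP samples [1, 6], and Zuo's projection median attains $\lfloor (n-k+2)/2\rfloor/n$ [8]. Davies and Gather attained $1/2$ at certain special samples and left the general case open [2, §5.1; 3, §4]. Zuo [9] attained the translation bound under a weaker notion of breakdown, in which all contaminating points coincide (see [7]).

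**What is new.** Section 2 gives a short direct proof of Theorem 1. The contaminated samples are Rousseeuw's, written as column operations. Comparing two oppositely contaminated samples is the classical device behind the bounds in [2, 4, 5]. The simplification is that one scalar identity replaces all the geometry in the parameter space. Section 4 adds a sharpness theorem, which to my knowledge is new and which is not used to prove Theorem 1.

## 2. Proof of Theorem 1

Put $m=\lfloor (n-h+1)/2\rfloor$, so that $n-h\le 2m$.

**Choose the first coordinate.** By GP, a facet of $\operatorname{conv}(X)$ contains exactly $k$ data points, and they are affinely independent. Take an affine function that is zero at these points and positive at the other data points. Add a small positive multiple of an affine function equal to $0$ at $h$ of the $k$ points and $1$ at the other $k-h$. The sum is zero at $h$ data points and positive at all others. Applying an invertible affine map with this function as its first coordinate, we may assume that
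$$X=[\,y,\ z,\ W\,],\qquad\text{where the column } y\ge0 \text{ has exactly } h \text{ zeros.}$$
Here $z$ is the second column and $W$ holds the remaining columns, if any.

**Split the first column.** Since $y$ has at most $2m$ nonzero entries, we can write $y=a+b$, where $a$ and $b$ each have at most $m$ nonzero entries. The samples
$$P_t=[\,y,\ z+ta,\ W\,],\qquad Q_t=[\,y,\ z-tb,\ W\,]$$
each differ from $X$ in at most $m$ rows. Both are in GP for all large $t$: by linearity in one column, each maximal minor of $[\mathbf 1,P_t]$ or $[\mathbf 1,Q_t]$ equals $c+dt$, where $c\ne0$ is the corresponding minor of $[\mathbf 1,X]$.

**Compare the estimates.** Adding $t$ times the first coordinate to the second turns $Q_t$ into $P_t$. So, for all large $t$,
$$\boxed{\,T_2(P_t)-T_2(Q_t)=t\,T_1(Q_t)\ \ge\ t\alpha.\,}\tag{1}$$
The equality is equivariance. The inequality is $(C_h)$ for $Q_t$ in the direction $(1,0,\dots,0)'$, and $\alpha>0$ is independent of $t$ because the first column is always $y$.

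Letting $t\to\infty$ shows that $T$ is unbounded on the samples differing from $X$ in at most $m$ rows. ∎

## 3. Remarks on the proof

1. **What has been removed.** The proof never evaluates $T$ at $X$, and the samples $P_t,Q_t$ do not depend on $T$. There is no auxiliary hull, ball, ellipsoid, intersection claim or argument by contradiction. General position of the contaminated samples, which is asserted in [7], is verified.

2. **A rate.** By (1), for large $t$ one of $T(P_t)$ and $T(Q_t)$ is at distance at least $t\alpha/2$ from $T(X)$, in the chosen coordinates.

3. **Degenerate samples.** Suppose that $T$ satisfies $(C_h)$ without the GP restriction, and that some projection of $X$ attains its minimum exactly $h$ times, where $1\le h<n$. Take that projection, minus its minimum, as $y$. Then (1) holds for all $t>0$. This proves the extension stated at the end of [7], including the case $h>k$.

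4. **The case $h=0$.** Split $\mathbf 1=a+b$ instead of $y$, with $m=\lfloor (n+1)/2\rfloor$. Then $P_t$ is a translate of $Q_t$, and $T_2(P_t)-T_2(Q_t)=t$. This is the classical translation bound, which needs no boundary condition.

## 4. Complement: sharpness

Let $(C_0)$ denote the empty condition.

**Theorem 2.** *Let $0\le h\le k$ and $n\ge 6k-3h-2$. There is an affine equivariant, permutation invariant estimator $E_h$ that satisfies $(C_h)$ and has*
$$\operatorname{fsbv}(E_h,X)=\lfloor (n-h+1)/2\rfloor/n$$
*at every sample $X$ in general position.*

The case $h=0$ answers the attainability question discussed in [2, 3, 7] for $n\ge6k-2$. We make no claim for smaller $n$. Like Rousseeuw's minimum covariance determinant estimator, $E_h$ is built from optimal subsets, but it selects two and averages over their intersection.

Consider a sample $Z$ with rows $z_i$ and a set $I$ of more than $k$ indices. Each $(k+1)$-subset of $I$ determines a possibly degenerate simplex. Let $\rho_Z(I)\in[0,1]$ be the smallest volume of these simplices divided by the largest, with $0/0=0$. This ratio is affine invariant.

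**Lemma.** *Let $X$ be in GP and put $R=\max_i\|x_i\|$. If $z_i=x_i$ for at least $k+1$ indices $i\in I$, then*
$$\rho_Z(I)\,\|z_j\|\le (k+1)R\qquad\text{for all } j\in I.$$

*Proof.* Write $z_j=\sum_i\lambda_ix_i$ in barycentric coordinates with respect to $k+1$ unaltered points indexed in $I$. Let $V>0$ be the volume of their simplex. By Cramer's rule, $|\lambda_i|V$ is the volume obtained on replacing the vertex $x_i$ by $z_j$. This is at most the largest volume in the definition of $\rho_Z(I)$, while $V$ is at least the smallest. Hence $\rho_Z(I)|\lambda_i|\le1$, and the triangle inequality finishes the proof. ∎

*Proof of Theorem 2.* Put $m=\lfloor (n-h+1)/2\rfloor$ and $q=n-m+1\le n$. Then
$$2q-n\ge h+1,\qquad 3q-n\ge\frac{n+3h+3}{2}>3k.\tag{2}$$
In particular $q>k$.

*Construction.* Call a pair $(I,J)$ of $q$-subsets of $\{1,\dots,n\}$ *optimal* for $Z$ if:

- $I$ maximizes $\rho_Z$ among all $q$-subsets;
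- $J$ maximizes $\rho_Z$ among the $q$-subsets meeting $I$ in at most $k$ indices, with $J=I$ if there are none.

By (2), $|I\cap J|\ge h+1$. Define $E_h(Z)$ as the average, over all optimal pairs, of
$$\frac1{|I\cap J|}\sum_{i\in I\cap J}z_i.\tag{3}$$
This estimator is permutation invariant. It is affine equivariant because $\rho$ is affine invariant.

*The boundary condition.* Let $h\ge1$. In the setting of $(C_h)$, every mean (3) involves at least $h+1$ points. All have projection at least $y_h$, and at least one has projection at least $y_{h+1}$. So $(C_h)$ holds with $\alpha=(y_{h+1}-y_h)/n$.

*The breakdown value.* Let $Z$ differ from the GP sample $X$ in at most $m-1$ rows, and let $G$ be a set of $q$ unaltered indices. Then
$$\rho_Z(G)\ge r:=\rho_X(\{1,\dots,n\})>0.$$
We claim that every optimal pair $(I,J)$ has a member $K$ with $\rho_Z(K)\ge r$ and $|K\cap G|>k$.

By maximality $\rho_Z(I)\ge r$, so if $|I\cap G|>k$ we take $K=I$. Otherwise $G$ is a candidate for $J$. Then $\rho_Z(J)\ge r$ and $|I\cap J|\le k$, and inclusion–exclusion gives
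$$n\ge|I\cup J\cup G|\ge 3q-2k-|J\cap G|.$$
By (2), $|J\cap G|>k$, so we take $K=J$.

Since $I\cap J\subseteq K$, the lemma bounds the norm of every mean (3) by $(k+1)R/r$. The same bound holds for $E_h(Z)$, and it depends only on $X$. Thus $\operatorname{fsbv}(E_h,X)\ge m/n$. The reverse inequality is Theorem 1 for $h\ge1$ and Remark 4 for $h=0$. ∎

Finally, (1) uses the fact that $\alpha$ depends only on the projected data. This uniformity cannot be dropped.

**Corollary.** *For $n\ge6k-2$ there is an affine equivariant estimator that, at every GP sample, lies in the interior of the convex hull and has breakdown value $\lfloor (n+1)/2\rfloor/n$.*

*Proof.* Let $\bar z$ be the mean of $Z$, put $\rho=\rho_Z(\{1,\dots,n\})$, and define the affine equivariant estimator
$$E^*(Z)=(1-\rho)E_0(Z)+\rho\,\bar z.$$
At a GP sample $\rho>0$. So $E^*$ is a convex combination of the data with all weights positive, and hence is an interior point.

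If fewer than $\lfloor (n+1)/2\rfloor$ rows of a GP sample are altered, more than $k$ remain. Then $E_0(Z)$ stays bounded by Theorem 2, and $\|\rho\bar z\|\le(k+1)R$ by the lemma. Remark 4 gives the matching upper bound. ∎

## References

1. P. L. Davies, Asymptotic behaviour of S-estimates of multivariate location parameters and dispersion matrices, *Ann. Statist.* **15** (1987), 1269–1292.
2. P. L. Davies and U. Gather, Breakdown and groups (with discussion), *Ann. Statist.* **33** (2005), 977–1035. arXiv:math/0508497.
3. P. L. Davies and U. Gather, Rejoinder to "Breakdown and groups", *Ann. Statist.* **33** (2005). arXiv:math/0508505.
4. D. L. Donoho, *Breakdown properties of multivariate location estimators*, Ph.D. qualifying paper, Harvard University, 1982.
5. H. P. Lopuhaä and P. J. Rousseeuw, Breakdown points of affine equivariant estimators of multivariate location and covariance matrices, *Ann. Statist.* **19** (1991), 229–248.
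6. P. J. Rousseeuw, Least median of squares regression, *J. Amer. Statist. Assoc.* **79** (1984), 871–880.
7. P. J. Rousseeuw, Discussion of "Breakdown and groups" by P. L. Davies and U. Gather, *Ann. Statist.* **33** (2005). arXiv:math/0508503.
8. Y. Zuo, Projection-based depth functions and associated medians, *Ann. Statist.* **31** (2003), 1460–1490.
9. Y. Zuo, Projection-based affine equivariant multivariate location estimators with the best possible finite sample breakdown point, *Statist. Sinica* **14** (2004), 1199–1208.
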